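\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Parabolic orbits under sharp conditions]{Parabolic orbits in Celestial Mechanics:\\ arbitrary central configurations and sharp decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct parabolic solutions of $\ddot x=\nabla U(x)+\nabla W(t,x)$ with prescribed initial position and asymptotic direction, where $U>0$ is homogeneous of degree $-\alpha$, $0<\alpha<2$, and $W$ has size $\eps(|x|)$ relative to $U$. Every central configuration is reached from a truncated cone of initial positions if $\eps(r)=o(1/\log^2 r)$. No spectral condition is needed, and the rate is optimal, already for the Newtonian four-body problem. For minimal central configurations the optimal condition is $\int^\infty\eps(r)\,\mathrm{d}r/r<\infty$ and, under a positivity assumption, the initial position is arbitrary. For non-minimal ones the restriction to a cone cannot be removed in general. Applications to the perturbed $N$-body problem and to the restricted $(N+H)$-body problem are included.
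\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper deals with the system
\begin{equation}\label{main}
\ddot x=\nabla U(x)+\nabla W(t,x),\qquad x\in\R^d,\quad d\ge2,
\end{equation}
where:
\begin{itemize}
\item gradients and norms refer to a fixed scalar product $\langle\cdot,\cdot\rangle$, which in the applications is the one given by the masses;
\item $U$ is a positive $\mathcal C^3$ function on an open cone $\Sigma\subseteq\R^d\setminus\{0\}$, positively homogeneous of degree $-\alpha$, with $0<\alpha<2$;
\item $W$ is small compared with $U$ at infinity.
\end{itemize}
The $N$-body problem, the $N$-centre problem and the restricted problems have this form with $\alpha=1$.

Let $\U$ be the restriction of $U$ to $\mathcal E=\{|x|=1\}$, and let $\xi$ be a \emph{central configuration}, that is, a critical point of $\U$. A solution is \emph{parabolic with direction $\xi$} if $|x(t)|\to\infty$, $\dot x(t)\to0$ and $x(t)/|x(t)|\to\xi$ as $t\to+\infty$. For $W=0$ the basic example is $\omega t^\gamma\xi$, where
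\[
\gamma=\frac{2}{2+\alpha},\qquad \omega=\Bigl(\frac{(2+\alpha)^2}{2}\,U(\xi)\Bigr)^{\frac1{2+\alpha}}.
\]
We assume that $W$ and $\nabla W$ are continuous on $[0,\infty)\times\T$, where
\[
\T=\T(\xi,R,\eta)=\{x:\ |x|>R,\ \langle x,\xi\rangle>\eta|x|\}\subseteq\Sigma,\qquad R>0,\quad 0<\eta<1 .
\]
We say that $\xi$ is \emph{reached from a cone} if there are $R'\ge R$ and $\eta'\in[\eta,1)$ such that, for every $x_0\in\T(\xi,R',\eta')$, equation \eqref{main} has a parabolic solution on $[0,\infty)$ with direction $\xi$, with $x(0)=x_0$ and $|x(t)|\sim\omega t^\gamma$.

Boscaggin, Dambrosio, Feltrin and Terracini \cite[Theorem 1.1]{BDFT} proved that $\xi$ is reached from a cone under two hypotheses. The first is the spectral condition of Barutello and Secchi \cite{BS}, namely $\nabla^2\U(\xi)>-\frac18(2-\alpha)^2\,\U(\xi)$. The second is
\[
|W|+|x||\nabla W|+|x|^2|\nabla^2W|=O(|x|^{-\beta}),\qquad \beta>\alpha+\frac{2-\alpha}{4}.
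\]

More is known in special cases. For the unperturbed $N$-body problem, Maderna and Venturelli \cite{MV} showed that a minimal central configuration is reached from every initial position. Other proofs, and extensions to $0<\alpha<2$, are due to Polimeni and Terracini \cite{PT}, Berti, Polimeni and Terracini \cite{BPT} and Wu \cite{Wu}. Stable manifolds at infinity were used by Saari and Hulkower \cite{SH}, and by Yang and Zhang \cite{YZ} near a possibly degenerate minimal configuration. For a radial leading term and a time-independent perturbation smaller by a power of $|x|$, zero-energy orbits in a cone were constructed by Derezi\'nski and Skibsted \cite{DS}. Chen and Yu \cite{CY} recently allowed any initial position in the restricted $(N+1)$-body problem.

It is natural to ask whether \emph{every} central configuration is reached, under \emph{every} lower order perturbation, from \emph{every} initial position. We show that the first requirement can be met, and we find sharp limits to the other two. We measure the perturbation by
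\begin{equation}\label{hp}
|W(t,x)|+|x||\nabla W(t,x)|=O\bigl(|x|^{-\alpha}\eps(|x|)\bigr)\quad\text{as $|x|\to\infty$, uniformly in $t$.}
\end{equation}
Throughout, $\eps\colon(0,\infty)\to(0,\infty)$ is bounded, non-increasing and tends to $0$ at infinity.

\begin{theorem}\label{th1}
If \eqref{hp} holds with $\eps(r)=o(1/\log^2r)$, then $\xi$ is reached from a cone, whatever the central configuration $\xi$.
\end{theorem}

Thus the spectral condition and the bound on $\nabla^2W$ are dropped, and every $\beta>\alpha$ is allowed. For $W=0$ the statement can be derived from the strong stable manifold theorem. The main point is therefore the rate, which can be lowered when $\xi$ is less degenerate. Put
\[
\kappa=\gamma(1-\gamma),\qquad V(z)=\kappa\Bigl(\frac{|z|^2-1}{2}+\frac{U(z)-U(\xi)}{\alpha\,U(\xi)}\Bigr).
\]
Then $V(\xi)=0$ and $\nabla V(\xi)=0$. For $m\in\{2,3,\dots,\infty\}$, we call $\xi$ \emph{$m$-flat} if it lies on a $\mathcal C^2$ submanifold $M$ of $\R^d$ with $T_\xi M=\ker\nabla^2V(\xi)$ on which $\nabla V(z)=O(|z-\xi|^m)$. For $m=\infty$ we require $\nabla V=0$ on $M$. Consider the conditions
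\[
(D_m)\quad \lim_{r\to\infty}\eps(r)(\log r)^{\frac m{m-1}}=0,\qquad\qquad (D_\infty)\quad\int_1^\infty\frac{\eps(r)}r\dd r<\infty .
\]

\begin{theorem}\label{th2}
Assume \eqref{hp}. Then $\xi$ is reached from a cone in each of the following cases:
\begin{itemize}
\item[(i)] $\xi$ is $m$-flat and $(D_m)$ holds, for some $2\le m\le\infty$;
\item[(ii)] $\xi$ is a local minimum of $\U$ and $(D_\infty)$ holds;
\item[(iii)] $\xi$ is an isolated zero of $\nabla V$ with non-zero Brouwer index, $W$ is $\mathcal C^2$ in $x$, and $\nabla^2W=o(|x|^{-\alpha-2})$ uniformly in $t$.
\end{itemize}
\end{theorem}

Every central configuration is $2$-flat, with $M$ a piece of $\xi+\ker\nabla^2V(\xi)$. So Theorem \ref{th1} is a special case of (i).

To state the converse, let $m$ be even or infinite. We say that $\xi$ has \emph{type $m$} if $U$ is smooth near $\xi$ and, in smooth local coordinates centred at $\xi$,
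\begin{equation}\label{type}
V=y_1^{m+1}+\sum_{j\in J}\pm y_j^2,\qquad J\subseteq\{2,\dots,d\}.
\end{equation}
Here and below, powers with infinite exponent are omitted. A configuration of type $m$ is $m$-flat. Type $2$ is a fold, and type $\infty$ is a Morse--Bott critical manifold of positive dimension.

\begin{theorem}\label{th3}
Let $\xi$ have type $m$ and let $\eps$ violate $(D_m)$. Then there is a time-independent $W\in\mathcal C^\infty(\R^d\setminus\{0\})$, with $|\nabla^jW(x)|\le C_j|x|^{-\alpha-j}\eps(|x|)$ for all $j\ge0$, such that \eqref{main} has no parabolic solution with direction $\xi$.
\end{theorem}

All types occur for every $d$ and $\alpha$ (Section \ref{s2}). Type $2$ occurs in the Newtonian four-body problem (Proposition \ref{four}), and type $\infty$ at the minima of the Kepler potential. Hence no weaker condition on $\eps$ suffices in Theorem \ref{th1} or in Theorem \ref{th2}(ii).

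We turn to arbitrary initial positions. The \emph{action} of a path $x$ for a potential $P$ is $\int(\frac12|\dot x|^2+P(t,x))\dd t$. A \emph{minimizer} is a path which, on every compact interval, has finite action and minimizes it among $H^1$ paths with the same ends.

\begin{theorem}\label{th4}
Assume \eqref{hp} and $(D_\infty)$. Let $P\colon[0,\infty)\times\R^d\to(0,\infty]$ be lower semicontinuous and equal to $U+W$ on $[0,\infty)\times\T$. Suppose that
\begin{equation}\label{glob}
\inf_{t\ge0,\ |x|\le r}P(t,x)>0\ \text{ for all $r>0$},\qquad \liminf_{|x|\to\infty}\ \inf_{t\ge0}\,|x|^\alpha P(t,x)\ge U(\xi).
\end{equation}
Let $x_0\in\R^d$ be joined to $\T$ by a path of finite action starting at $t=0$. Then there is a minimizer $x\colon[0,\infty)\to\R^d$ with $x(0)=x_0$ which, for large $t$, is a parabolic solution of \eqref{main} with direction $\xi$ and $|x(t)|\sim\omega t^\gamma$.
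\end{theorem}

The second condition in \eqref{glob} expresses the global minimality of $\xi$. The minimizer solves $\ddot x=\nabla P(t,x)$ wherever $P$ is regular, and in the applications we show that it has no collisions for $t>0$. Global minimality cannot be replaced by local minimality, even when $U(\xi)$ is very close to $\min\U$.

\begin{theorem}\label{th5}
For every $\xi\in\mathcal E$ and $\eta\in(0,1)$ there is a smooth, positive, $-\alpha$-homogeneous $U$ on $\R^d\setminus\{0\}$ with the following properties. The point $\xi$ is a non-degenerate local minimum of $\U$. The equation $\ddot x=\nabla U(x)$ has a parabolic solution with direction $\xi$ starting at $x_0\ne0$ if and only if $\langle x_0,\xi\rangle>\eta|x_0|$. Moreover, $\U\to1/2$ uniformly as $\eta\to1$.
\end{theorem}

This concerns the general equation \eqref{main}. We make no claim about reaching non-minimal configurations of the Newtonian $N$-body potential from arbitrary positions.

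The proofs use self-similar variables in the spirit of McGehee \cite{Mc}, in which \eqref{main} becomes a damped system with potential $-V$ and a small forcing. Theorem \ref{th2}(i) and (iii) follow from a fixed point argument. Theorems \ref{th2}(ii) and \ref{th4} follow by taking limits of minimizers, as in \cite{MV}. The homogeneity used there is replaced by an energy estimate which tolerates the forcing. Theorem \ref{th3} rests on a Riccati inequality.

Section \ref{s2} collects facts on $V$ and Section \ref{s3} contains the fixed point principle. Section \ref{s4} describes the change of variables and the origin of the thresholds. The theorems are proved in Section \ref{s5}, and Section \ref{s6} is devoted to applications. The letters $c,C$ denote positive constants that may change from line to line, and
\[
b=2\gamma-1=\frac{2-\alpha}{2+\alpha}>0 .
\]

\section{Preliminaries on central configurations}\label{s2}

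Let $A=\nabla^2V(\xi)$ and $\N=\ker A$, and let $\Pi$ be the orthogonal projection onto $\N$. Euler's formula gives $\nabla U(\xi)=-\alpha U(\xi)\xi$ and $\nabla^2U(\xi)\xi=\alpha(\alpha+1)U(\xi)\xi$. Since $\omega^{\alpha+2}=\alpha U(\xi)/\kappa$, we get
\begin{equation}\label{A}
\nabla V(z)=\kappa z+\omega^{-\alpha-2}\nabla U(z),\qquad A\xi=\kappa(\alpha+2)\xi,\qquad \N\subseteq\xi^\perp .
\end{equation}
For $y\in\mathcal E$ near $\xi$, the function $r\mapsto V(ry)$ has a non-degenerate minimum, with value $\kappa(\frac12+\frac1\alpha)\bigl((\U(y)/\U(\xi))^\gamma-1\bigr)$. If $U$ is smooth, the Morse lemma with parameters therefore gives coordinates $(\tilde r,y)$ in which
\begin{equation}\label{split}
V=\tilde r^2+k(y)\bigl(\U(y)-\U(\xi)\bigr),\qquad\text{$k$ smooth and positive.}
\end{equation}
If $\U-\U(\xi)$ is a signed sum of powers of distinct coordinates, then $k$ can be absorbed into these coordinates. As $\U$ can be prescribed freely, all types occur.

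\section{The sets $\K(p)$}\label{s3}

Since $b>0$, the equation $\lambda^2+b\lambda=a$ with $a$ real has no non-zero imaginary root. Fix $\mu>0$ such that $2\mu<|\operatorname{Re}\lambda|$ for all non-zero roots corresponding to $a\in\operatorname{spec}A\cup\{0\}$.

A \emph{weight} is a continuous non-increasing function $p\colon[s_0,\infty)\to(0,\infty)$ such that $e^{\mu s}p(s)$ is non-decreasing and $\bar p(s):=\int_s^\infty p$ satisfies $\bar p(s_0)\le2p(s_0)/\mu$. For a weight,
\begin{equation}\label{weight}
p\le\mu\bar p,\qquad e^{-\mu(s-s_0)}p(s_0)\le p(s),\qquad \int_{s_0}^se^{-2\mu(s-\sigma)}p(\sigma)\dd\sigma\le\frac{p(s)}\mu .
\end{equation}
We define
\[
\K(p)=\bigl\{\varphi\in\mathcal C^1([s_0,\infty),\R^d):\ |\varphi'|+|\varphi-\Pi\varphi|\le p,\ \ |\Pi\varphi|\le\bar p\bigr\}.
\]
Its elements satisfy $|\varphi|+|\varphi'|\le(1+\mu)\bar p$, so they tend to $0$.

\begin{proposition}\label{fix}
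There is $C_0$, depending only on $A,b,\mu$, with the following property. Let $p$ be a weight and let $h$ be a continuous function such that $h(s,\varphi(s),\varphi'(s))$ is defined and bounded in norm by $p(s)$ for all $\varphi\in\K(C_0p)$ and $s\ge s_0$. If $|\varphi_0|\le p(s_0)$, then
\begin{equation}\label{phi}
\varphi''+b\varphi'-A\varphi=h(s,\varphi,\varphi'),\qquad\varphi(s_0)=\varphi_0
\end{equation}
has a solution in $\K(C_0p)$.
\end{proposition}

\begin{proof}
First let $h=h(s)$ with $|h|\le p$. We define a solution separately on each eigenspace of $A$. Let $a$ be the eigenvalue.

If $a<0$, both roots have real part less than $-2\mu$. We take the solution with $\varphi'(s_0)=0$. Variation of constants and \eqref{weight} give $|\varphi|+|\varphi'|\le Cp$.

If $a\ge0$, the roots satisfy $\lambda_-\le-b<0\le\lambda_+$. We take
\[
v(s)=-\int_s^\infty e^{\lambda_+(s-\sigma)}h(\sigma)\dd\sigma,\qquad
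\varphi(s)=e^{\lambda_-(s-s_0)}\varphi_0+\int_{s_0}^se^{\lambda_-(s-\sigma)}v(\sigma)\dd\sigma .
\]
For $a>0$ we have $|v|\le p/\lambda_+$, and again $|\varphi|+|\varphi'|\le Cp$. For $a=0$ we have $|v|\le\bar p$, so $|\varphi'(s_0)|=|v(s_0)-b\varphi_0|\le Cp(s_0)$. Then $(\varphi')'+b\varphi'=h$ gives $|\varphi'|\le Cp$, and $b\varphi=v-\varphi'$ gives $|\varphi|\le C\bar p$.

Thus $\varphi\in\K(C_0p)$ for a suitable $C_0$. In the general case, this solution operator defines a map of the closed convex set $\K(C_0p)$ into itself. For the $\mathcal C^1_{\rm loc}$ topology the map is continuous, by dominated convergence. Its image is relatively compact, since second derivatives are bounded. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\section{The general strategy}\label{s4}

\subsection{Changing variables}

Given $s_0\ge0$, we set
\begin{equation}\label{change}
t=e^s-e^{s_0},\qquad x(t)=\omega e^{\gamma s}z(s),\qquad s\ge s_0 .
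\end{equation}
Then $\dot x=\omega e^{(\gamma-1)s}(z'+\gamma z)$ and $\ddot x=\omega e^{(\gamma-2)s}(z''+bz'-\kappa z)$. By \eqref{A} and $\gamma(\alpha+1)=2-\gamma$, equation \eqref{main} becomes
\begin{equation}\label{z}
z''+bz'=\nabla V(z)+g(s,z),\qquad g(s,z)=\omega^{-1}e^{(2-\gamma)s}\,\nabla W(e^s-e^{s_0},\omega e^{\gamma s}z).
\end{equation}

Fix a closed ball $B$ with centre $\xi$ and radius $\rho\le1/2$, contained in $\{\langle z,\xi\rangle>\eta|z|\}$. By \eqref{hp} there are $s_*\ge1$ and $C$, independent of $s_0$, such that $g$ is defined and $|g|\le\Gamma_0(s):=C\eps(\omega e^{\gamma s}/2)$ for $z\in B$ and $s\ge\max\{s_0,s_*\}$. We use the more regular majorant
\[
\Gamma(s)=3\int_0^1v^2\,\Gamma_0(sv)\dd v=\frac3{s^3}\int_0^s\sigma^2\,\Gamma_0(\sigma)\dd\sigma\ \ge\ \Gamma_0(s).
\]
It is continuous, non-increasing and tends to $0$, and $s^3\Gamma(s)$ is non-decreasing. Under $(D_\infty)$ it is integrable, by Fubini's theorem. Under $(D_m)$ with $m$ finite it is $o(s^{-m/(m-1)})$, by dominated convergence.

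\begin{lemma}\label{asy}
Assume \eqref{hp}. A solution $x$ is parabolic with direction $\xi$ if and only if $z(s)\to\xi$. In that case $z'(s)\to0$ and $|x(t)|\sim\omega t^\gamma$.
\end{lemma}

\begin{proof}
If $z\to\xi$, then $z''+bz'\to0$. Hence $z'\to0$, and the other assertions follow from \eqref{change}. Conversely, let $x$ be parabolic with direction $\xi$ and put $r=\langle x,\xi\rangle$. Then $r\sim|x|$, $\dot r\to0$ and $\ddot r\sim-\alpha U(\xi)r^{-\alpha-1}$, so $\dot r>0$ eventually. Multiplying by $\dot r$ and integrating up to infinity gives $\dot r^2\sim2U(\xi)r^{-\alpha}$. A further integration gives $r\sim\omega t^\gamma$, so $z\to\xi$.
\end{proof}

Given $x_0$, we may choose $s_0$ by $\omega e^{\gamma s_0}=|x_0|$, so that $z(s_0)=x_0/|x_0|$. To show that $\xi$ is reached from a cone it is therefore enough to prove the following.
\begin{itemize}
\item[$(*)$] There is a neighbourhood of $\xi$ such that, for all large $s_0$ and all $z_0$ in this neighbourhood, \eqref{z} has a solution in $B$ with $z(s_0)=z_0$ and $z(s)\to\xi$.
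\end{itemize}

\subsection{The origin of the thresholds}

The following model is only a guide. Along $\N$ the motion is slow, and \eqref{z} behaves like $bu'=u^m+g(s)$. For $m$ even and $g>0$, a solution tending to $0$ is negative and is $O(s^{-1/(m-1)})$. It must also dominate $\int_s^\infty g$, which restricts $g$. For $m=2$ this is the Riccati equation behind the non-oscillation criteria of Kneser and Hille \cite{Hi}. At a minimum this obstruction is absent, and only the total drift $\int g$ matters.

\section{Proofs of the main results}\label{s5}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Near $\xi$ we have $M=\{\xi+u+\psi(u):u\in\N\}$, where $\psi$ is $\mathcal C^2$, takes values in $\N^\perp$, and satisfies $\psi(0)=0$, $D\psi(0)=0$. We look for $z$ in the form
\[
z=\xi+\varphi+\psi(u),\qquad u=\Pi\varphi,\quad y=\varphi-u .
\]
Put $F=\nabla V(z)-Ay+g(s,z)$. The point $z-y$ lies on $M$, and $\nabla^2V=A+O(|\varphi|)$ on the segment from $z-y$ to $z$. Hence $|F|\le C(|u|^m+|\varphi||y|)+\Gamma$ for small $\varphi$. Define
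\[
h=F-D\psi(u)\Pi F-D^2\psi(u)[u',u'] .
\]
If $\varphi$ solves \eqref{phi}, then applying $\Pi$ gives $u''+bu'=\Pi F$. Therefore $z''+bz'=A\varphi+F$, which is \eqref{z}. For small $\varphi$ we have
\[
|h|\le C_1\bigl(|u|^m+|\varphi||y|+|\varphi'|^2+\Gamma(s)\bigr).
\]

For $0<\delta<1$ let
\[
p(s)=\delta e^{-\mu(s-s_0)}+p_1(s),\qquad
p_1(s)=\begin{cases}\delta s^{-m/(m-1)}&\text{if }m<\infty,\\ 2C_1\Gamma(s)&\text{if }m=\infty.\end{cases}
\]
If $s_0$ is large, depending on $\delta$, then on $[s_0,\infty)$ the function $e^{\mu s}p_1$ is non-decreasing, $2C_1\Gamma\le p_1$ and $\bar p_1\le\delta/\mu$. So $p$ is a weight and $\bar p\le2\delta/\mu$. For $\varphi\in\K(C_0p)$ we obtain $|\varphi|+|\varphi'|\le C\delta$ and $|\varphi||y|+|\varphi'|^2\le C\delta p$. When $m<\infty$ we also have
\[
|u|^m\le C\delta^m\bigl(e^{-\mu(s-s_0)}+s^{-1/(m-1)}\bigr)^m\le C\delta p .
\]
The constants do not depend on $\delta$ or $s_0$. Fix $\delta$ so small that $z\in B$ and $|h|\le(C\delta+\frac12)p\le p$. Proposition \ref{fix} applies with $\varphi_0=z_0-\xi-\psi(\Pi(z_0-\xi))$ whenever $|\varphi_0|\le\delta$. This proves $(*)$.
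\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(iii)]
Let $B_\delta\subset B$ be a closed ball of radius $\delta$ about $\xi$ containing no other zero of $\nabla V$.

\emph{Claim.} If $z_n\in W^{2,\infty}([-n,n],B_\delta)$ and $\|z_n''+bz_n'-\nabla V(z_n)\|_\infty\to0$, then $z_n(0)\to\xi$.

Indeed, the functions $z_n'+bz_n$ are uniformly Lipschitz and have bounded averages on unit intervals, so the $z_n'$ are uniformly bounded. Every subsequence thus has a further subsequence converging in $\mathcal C^1_{\rm loc}$ to an entire solution of $z''+bz'=\nabla V(z)$ in $B_\delta$, with bounded derivative. Its energy $\frac12|z'|^2-V(z)$ has derivative $-b|z'|^2$. By LaSalle's principle, $(z,z')\to(\xi,0)$ at both ends. Hence the energy is constant and $z\equiv\xi$, which proves the claim.

For $S>s_0$ consider
\[
z''+bz'=\lambda_1\nabla V(z)+\lambda_2\,g(s,z),\qquad z(s_0)=z(S),\quad z'(s_0)=z'(S).
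\]
If $\lambda_2=0$ and $0<\lambda_1\le1$, multiplication by $z'$ shows that the only solution in $B_\delta$ is $\xi$. By Mawhin's continuation theorem \cite{Maw}, the coincidence degree of the problem with $(\lambda_1,\lambda_2)=(1,0)$, on the set of paths in the interior of $B_\delta$, is then $\pm\deg(\nabla V,B_\delta,0)\neq0$. Now let $\lambda_1=1$ and $0\le\lambda_2\le1$. If $s_0$ is large, independently of $S$, no solution in $B_\delta$ touches $\partial B_\delta$. This follows from the claim, applied to translates of periodic extensions. By homotopy invariance there is a solution for $\lambda_1=\lambda_2=1$. Letting $S\to\infty$ gives a solution $z_*\colon[s_0,\infty)\to B_\delta$ of \eqref{z}, and $z_*(s)\to\xi$ by the claim.

Finally, $z=z_*+\varphi$ solves \eqref{z} if $\varphi$ solves \eqref{phi} with
\[
h=\nabla V(z_*+\varphi)-\nabla V(z_*)-A\varphi+g(s,z_*+\varphi)-g(s,z_*).
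\]
Take $p=2\delta e^{-\mu(s-s_0)}$. On $\K(C_0p)$ we have $|\varphi|\le Cp\le C\delta$. The assumption on $\nabla^2W$ gives $|D_zg|\le\delta$ on $B$ for large $s_0$. Thus $|h|\le C\delta|\varphi|\le p$ if $\delta$ was chosen small. Proposition \ref{fix} gives $(*)$ for all $z_0\in B_\delta$.
\end{proof}

\subsection{The minimization argument}

In this subsection $P$ is as in Theorem \ref{th4}. Under \eqref{change}, an integration by parts turns the action into
\[
\omega^2\int e^{bs}\Bigl(\frac12|z'|^2+Q(s,z)\Bigr)\dd s,\qquad
Q=\frac\kappa2|z|^2+\omega^{-2}e^{\alpha\gamma s}P(t,x)-\kappa\Bigl(\frac12+\frac1\alpha\Bigr),
\]
up to terms depending only on the ends. We drop the factor $\omega^2$. There is a bounded non-increasing function $\theta(s)\to0$, independent of $s_0$, such that for $s\ge s_0$
\begin{equation}\label{Q}
Q(s,z)\ge-\theta(s)\quad(z\in\R^d),\qquad |Q(s,z)-V(z)|\le\theta(s)\quad(z\in B,\ s\ge s_*).
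\end{equation}
The second bound comes from \eqref{hp}. For the first, note that $Q\ge-\kappa(\frac12+\frac1\alpha)$ everywhere. Given $\delta\in(0,1)$, choose $r$ such that $P\ge(1-\delta)U(\xi)|x|^{-\alpha}$ for $|x|\ge r$. In that region $Q\ge-\delta\kappa(\frac12+\frac1\alpha)$, because $\frac12|z|^2+\frac1\alpha|z|^{-\alpha}\ge\frac12+\frac1\alpha$. For $|x|\le r$, \eqref{glob} gives $Q\ge0$ when $s$ is large. This proves \eqref{Q}. Letting $s\to\infty$ in \eqref{Q} shows that $V\ge0$ on $B$.

For $s\ge1$ define the non-increasing functions
\[
\theta_1(s)=\sup_{\tau\ge s}\int_0^\tau e^{b(v-\tau)}\theta(v)\dd v,\qquad G(s)=\int_s^\infty\Gamma^2,\qquad D(s)=\sum_{j\ge0}2^{j/2}G(s+2^j-1)^{1/2}.
\]
They tend to $0$. For $D$ this follows by dominated convergence from
\[
D(1)\le\sum_{j\ge0}\sum_{i\ge j}2^{(i+j)/2}\,\Gamma(2^i)\le C\sum_{i\ge0}2^i\,\Gamma(2^i)<\infty,
\]
which is where $(D_\infty)$ is used. Also $G\le D^2$, and $s^5G(s)=\int_1^\infty(s^3\Gamma(sv))^2\dd v$ is non-decreasing.

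Suppose that some path joins $z_0$ at time $s_0$ to $\xi$ at a time $s_1\ge s_*$, with action at most $\Lambda\ge0$. For $S\ge s_1+1$, the direct method gives a minimizer $z_S$ on $[s_0,S]$ with $z_S(s_0)=z_0$ and $z_S(S)=\xi$. We extend it by $\xi$ for $s>S$.

Let $s_1+1\le s\le S$ and $z_S(s)\in B$. Compare $z_S$ on $[s_0,s]$ with the path that follows the given one until $s_1$, rests at $\xi$ until $s-1$, and then goes linearly to $z_S(s)$. By \eqref{Q} and $V(z)\le C|z-\xi|^2$ on $B$,
\begin{equation}\label{comp}
\frac12\int_{s_0}^se^{bv}|z_S'|^2\dd v\le\Lambda+2\int_0^se^{bv}\theta(v)\dd v+Ce^{bs}|z_S(s)-\xi|^2 .
\end{equation}
The case $s=S$ shows that \eqref{comp} also holds for $s>S$.

\begin{lemma}\label{key}
There is $C_2$, independent of $s_0,s_1,z_0,\Lambda,S$, with the following property. If $\sigma\ge\max\{s_0,s_*,s_1-1\}$ and $z_S(s)$ lies in the interior of $B$ for all $s>\sigma$, then
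\[
|z_S(\sigma)-\xi|^2\le\Theta(\sigma):=C_2\bigl(\Lambda e^{-b\sigma}+\theta_1(\sigma)+D(\sigma)^2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\sigma<S$. Write $z=z_S$ and $Y(s)=\int_s^\infty|z'|^2$. On $[\sigma,S]$ the path solves \eqref{z}, so $E=\frac12|z'|^2-V(z)$ satisfies
\[
E'=-b|z'|^2+\langle g,z'\rangle\le-\tfrac{3b}4|z'|^2+\tfrac1b\Gamma^2 .
\]
We have $E(S)\ge0$ because $z(S)=\xi$, and $E(s)\le-\frac12Y'(s)$ because $V\ge0$. Integration over $[s,S]$ therefore gives $Y'\le-\frac{3b}2Y+\frac2bG$. Since $G(v)\le(1+\tau-v)^5G(\tau)$ for $1\le v\le\tau$, and $Y=0$ after $S$, it follows that
\begin{equation}\label{Y}
Y(\tau)\le e^{-3b(\tau-s)/2}\,Y(s)+CG(\tau),\qquad\sigma\le s\le\tau .
\end{equation}
Apply the Cauchy--Schwarz inequality on the intervals $[s+2^j-1,s+2^{j+1}-1]$, and then \eqref{Y}. For $s\ge\sigma$ we get
\begin{equation}\label{len}
|z(s)-\xi|\le\sum_{j\ge0}2^{j/2}\,Y(s+2^j-1)^{1/2}\le C\bigl(Y(s)^{1/2}+D(s)\bigr).
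\end{equation}

The decay rate $3b/2$ in \eqref{Y} exceeds the growth rate $b$ in \eqref{comp}, and this closes the estimate. Let $s=\sigma+K$ with $K\ge2$. By \eqref{Y} and \eqref{len},
\[
|z(s)-\xi|^2+Y(s)\le C\bigl(e^{-3bK/2}\,Y(\sigma)+D(\sigma)^2\bigr).
\]
Together with \eqref{comp}, this gives
\begin{align*}
Y(\sigma)&\le e^{-b\sigma}\int_\sigma^se^{bv}|z'|^2\dd v+Y(s)\\
&\le Ce^{-bK/2}\,Y(\sigma)+Ce^{bK}\bigl(\Lambda e^{-b\sigma}+\theta_1(\sigma)+D(\sigma)^2\bigr),
\end{align*}
with $C$ independent of $K$. Fix $K$ with $Ce^{-bK/2}\le\frac12$, absorb the first term, and use \eqref{len} at $\sigma$.
\end{proof}

\begin{proposition}\label{limit}
Let $\sigma_0\ge\max\{s_0,s_*,s_1-1\}$ satisfy $\Theta(\sigma_0)<\rho^2$. Then there is a minimizer $z$ on $[s_0,\infty)$ with $z(s_0)=z_0$ which, on $[\sigma_0,\infty)$, stays in $B$, solves \eqref{z} and tends to $\xi$.
\end{proposition}

\begin{proof}
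Let $\sigma\ge\sigma_0$ be the least number such that $z_S$ lies in the interior of $B$ on $(\sigma,\infty)$. By Lemma \ref{key}, $z_S(\sigma)$ is interior too, so $\sigma=\sigma_0$. The lemma then gives $|z_S(s)-\xi|^2\le\Theta(s)$ for all $s\ge\sigma_0$ and all $S$.

By \eqref{comp} and \eqref{z}, along a sequence $S\to\infty$ the $z_S$ converge to some $z$, weakly in $H^1_{\rm loc}([s_0,\infty))$ and in $\mathcal C^1_{\rm loc}([\sigma_0,\infty))$. On $[\sigma_0,\infty)$ the limit solves \eqref{z}, and $|z(s)-\xi|^2\le\Theta(s)\to0$.

To check minimality, let $s>\sigma_0$ and let $y$ be a path on $[s_0,s]$ with the same ends as $z$. Continue it on $[s,s+1]$ by $z(v)+(v-s)(z_S(v)-z(v))$. This is a competitor for $z_S$. On $[s,s+1]$, its action and that of $z_S$ both tend to the action of $z$. By lower semicontinuity, the action of $z$ on $[s_0,s]$ is at most that of $y$. It is finite, by comparison with the path used for \eqref{comp}.
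\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Take $s_0=0$ and $z_0=x_0/\omega$. The set $\T$ is open and connected, and $P$ is continuous on $[0,\infty)\times\T$. So the given path can be continued with finite action until $z=\xi$ at some time $s_1\ge s_*$. Since $\Theta\to0$, Proposition \ref{limit} applies with $\sigma_0$ large. Lemma \ref{asy} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Shrink $\T$ so that, on its closure, $W$ is defined, $|x|^\alpha U(x)\ge U(\xi)$ and $|W|\le U/2$. Let $P=U+W$ on this closure and $P=+\infty$ elsewhere. Then \eqref{glob} holds. For $s_0\ge s_*$ and $z_0\in B$, the linear path allows us to take $s_1=s_0+1$ and $\Lambda=Ce^{bs_0}(|z_0-\xi|^2+\theta(s_0))$. Thus $\Theta(s_0)<\rho^2$ when $z_0$ is near $\xi$ and $s_0$ is large. Proposition \ref{limit} with $\sigma_0=s_0$ gives $(*)$.
\end{proof}

\subsection{Optimality of the decay conditions}

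\begin{proof}[Proof of Theorem \ref{th3}]
We use the coordinates \eqref{type} and write $y_J=(y_j)_{j\in J}$. Near $\xi$ we have $|y_J|\le C|\nabla V|$. Choose smooth functions $a_j$ such that $X=\nabla y_1+\sum_{j\in J}a_j\nabla y_j$ is orthogonal to every $\nabla y_j$, $j\in J$. Put $k=y_1+\sum_{j\in J}a_jy_j$. Then $X\ne0$ and $\nabla k=X+O(|y_J|)$. As $m$ is even or infinite,
\begin{equation}\label{k}
\langle\nabla k,\nabla V\rangle=(m+1)y_1^m|X|^2+O(|\nabla V|^2)\ge cy_1^m-C|\nabla V|^2 .
\end{equation}
The vector $\zeta=\nabla k(\xi)=X(\xi)$ belongs to $\N$, so $\langle\zeta,\xi\rangle=0$ by \eqref{A}.

Let $\varrho\ge0$ be smooth, supported in $[0,1]$, with integral $1$. Put $\chi(\sigma)=\int\varrho(v)\eps(e^{\sigma+v})\dd v$. This function is smooth and non-increasing, $\chi(\sigma)\ge\eps(e^{\sigma+1})$, and $|\chi^{(j)}(\sigma)|\le C_j\eps(e^\sigma)$. So, for any $\lambda>0$, the potential
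\[
W(x)=\lambda\,\chi(\log|x|)\,\frac{\langle\zeta,x\rangle}{|x|^{\alpha+1}}
\]
satisfies the required bounds.

Suppose that $x$ is a parabolic solution with direction $\xi$. By Lemma \ref{asy}, $z\to\xi$ and $z'\to0$. The inequalities below hold for large $s$, with constants depending only on $V$ and $b$, and not on $\lambda$ or $x$. Let $f(s)=\lambda\chi(\log|x|)$ along the solution. Since $(\log|x|)'\to\gamma\in(0,1)$, we have $f'\le0$ and $f(s)\ge\lambda\eps(e^s)$. Moreover $f,f'\to0$. Since $\langle\zeta,z\rangle\to0$, differentiating $W$ gives
\begin{equation}\label{g}
g(s,z(s))=\omega^{-\alpha-2}f\,\zeta+o(f+|f'|).
\end{equation}

As in Haraux and Jendoubi \cite{HJ}, we correct the energy by a cross term. For a small fixed $\nu>0$, the function $L=V-\frac12|z'|^2+\nu\langle\nabla V,z'\rangle$ satisfies
\begin{align*}
L'&=b|z'|^2-\langle g,z'\rangle+\nu\langle\nabla^2V\,z',z'\rangle+\nu\langle\nabla V,\nabla V-bz'+g\rangle\\
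&\ge c\bigl(|z'|^2+|\nabla V|^2\bigr)-C|g|^2 .
\end{align*}
Define $Z=bk(z)+\langle\nabla k(z),z'\rangle+KL-f$. Then $Z\to0$ and
\[
Z'=\langle\nabla k,\nabla V+g\rangle+\langle\nabla^2k\,z',z'\rangle+KL'+|f'| .
\]
If the constant $K$ is fixed large enough, \eqref{k} and \eqref{g} give
\begin{equation}\label{Z}
Z'\ge c\bigl(y_1^m+|z'|^2+|\nabla V|^2+f\bigr).
\end{equation}

If $m=\infty$, this shows that $f$ is integrable. Then $(D_\infty)$ holds, a contradiction.

Let $m<\infty$. Since $|Z|\le C(|y_1|+|z'|+|\nabla V|+f)$ and $m\ge2$, \eqref{Z} gives $Z'\ge c(|Z|^m+f)$. So $Z$ increases strictly to $0$ and $(|Z|^{1-m})'\ge c$. Hence $|Z(s)|\le Cs^{-1/(m-1)}$ for large $s$, and
\[
\lambda s\,\eps(e^{2s})\le\int_s^{2s}f\le C|Z(s)|\le Cs^{-1/(m-1)} .
\]
Thus $\limsup_{r\to\infty}\eps(r)(\log r)^{m/(m-1)}\le C/\lambda$. The left side is positive because $(D_m)$ fails, so we have a contradiction if $\lambda$ is large.
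\end{proof}

\subsection{Optimality of the cone}

\begin{proof}[Proof of Theorem \ref{th5}]
Choose a smooth $\vartheta$ on $[-1,1]$ with $\vartheta=0$ on $[-1,\eta]$, $0<\vartheta'\le2$ on $(\eta,1]$, $\vartheta'(1)=2$ and $\vartheta(1)\le1-\eta$. With $a=1-\alpha/2\in(0,1)$, $r=|x|$ and $w=\langle x,\xi\rangle/r$, set
\[
v=1+\vartheta(w),\qquad u=\frac{r^av}a,\qquad U=\frac12|\nabla u|^2=\frac1{2r^\alpha}\Bigl(v^2+\frac{\vartheta'(w)^2(1-w^2)}{a^2}\Bigr).
\]
Clearly $\U\to1/2$ uniformly as $\eta\to1$. At its critical point $\xi$, the function $v|_{\mathcal E}$ has value $v(\xi)<2$ and Hessian $-2\,\mathrm{Id}$. Hence $\xi$ is critical for $\U$, and $\nabla^2\U(\xi)=(4/a^2-2v(\xi))\mathrm{Id}>0$. The eigenvalues of $\nabla^2u(\xi)$ are $(a-1)v(\xi)$ in the direction $\xi$ and $v(\xi)-2/a$ on $\xi^\perp$. So $\nabla^2u$ is negative definite on a conic neighbourhood of $\xi$.

Let $x$ be parabolic with direction $\xi$, and put $q=\dot x-\nabla u(x)$. Since $\nabla U=\nabla^2u\,\nabla u$, we have $\dot q=-\nabla^2u(x)\,q$. Thus $|q|$ is eventually non-decreasing, while $q\to0$. Hence $q$ vanishes for large $t$, and then for all $t$ by linearity. So $\dot x=\nabla u(x)$.

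Conversely, every solution of $\dot x=\nabla u(x)$ solves $\ddot x=\nabla U(x)$. It satisfies $\dot r=r^{a-1}v$, so it exists for all $t\ge0$, with $r\to\infty$ and $\dot x\to0$. Along it,
\[
\frac{\mathrm dw}{\mathrm d\log r}=\frac{\vartheta'(w)(1-w^2)}{av}.
\]
Therefore $w\to1$ if and only if $w(0)>\eta$.
\end{proof}

\section{Some applications}\label{s6}

To apply Theorem \ref{th4} we must exclude collisions. We use Marchal's theorem \cite{Mar,Ch,FT} in the form proved by Barutello, Ferrario and Terracini \cite{BFT}:

\smallskip\noindent
\emph{Let $\pi_\nu$ be finitely many orthogonal projections of rank at least $2$, and let $K_\nu>0$. At interior times, a minimizer for the potential $\sum_\nu K_\nu|\pi_\nu x|^{-\alpha}$ satisfies $\pi_\nu x\ne0$ for all $\nu$.}
\smallskip

The next lemma transfers this to moving singularities by a blow-up, a technique used for collisions in \cite{FT}. For the restricted $(N+1)$-body problem, the result is due to Chen and Yu \cite{CY}, with a different proof.

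\begin{lemma}\label{coll}
Let $P(t,x)=\sum_\nu K_\nu|\pi_\nu x-c_\nu(t)|^{-\alpha}+W_0(t,x)$, with $\pi_\nu,K_\nu$ as above, $c_\nu$ locally Lipschitz and $W_0$ continuous. Then any two points are joined by a path of finite action, and $P$ is finite along a minimizer at every interior time.
\end{lemma}

\begin{proof}
Let $I$ be an interval of length $\ell$. To the affine path on $I$ from $x_1$ to $x_2$ add $\operatorname{dist}(t,\partial I)^\gamma a$, and average over $a$ in the unit ball. Since $\operatorname{rank}\pi_\nu>\alpha$, the average of $|y+\delta\pi_\nu a|^{-\alpha}$ is at most $C\delta^{-\alpha}$, uniformly in $y$. As $2\gamma-1=1-\alpha\gamma=b$, some choice of $a$ gives a path whose action, without the term $W_0$, is at most
\begin{equation}\label{join}
\frac{|x_2-x_1|^2}{2\ell}+C\ell^b .
\end{equation}
Here $C$ does not depend on the $c_\nu$. This proves the first assertion.

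Suppose that a minimizer $x$ has a collision at an interior time $t_*$. For small $\ell=2^{-j}$, let $v_\ell$ be the mean of $\dot x$ on $I_\ell=[t_*-\ell,t_*+\ell]$. Comparison with \eqref{join} gives $\int_{I_\ell}|\dot x-v_\ell|^2\le C\ell^b$, so $|v_{\ell/2}-v_\ell|\le C\ell^{\gamma-1}$. Summing, we get $|v_\ell|\le C\ell^{\gamma-1}$ and then $\int_{I_\ell}|\dot x|^2\le C\ell^b$. Hence the paths
\[
y_\ell(t)=\ell^{-\gamma}\bigl(x(t_*+\ell t)-x(t_*)\bigr)
\]
are bounded in $H^1(-1,1)$. A subsequence converges weakly and uniformly to some $y$ with $y(0)=0$.

Each $y_\ell$ minimizes an action $\mathcal A_\ell$ of the same form, in which the regular term tends to $0$ locally uniformly and the centres are $\ell^{-\gamma}(c_\nu(t_*+\ell t)-\pi_\nu x(t_*))$. These centres tend uniformly to $0$ if $\nu$ takes part in the collision, and to infinity otherwise. Let $\mathcal A_*$ be the action for $\sum K_\nu|\pi_\nu y|^{-\alpha}$, summed over the colliding indices. By weak lower semicontinuity and Fatou's lemma, $\mathcal A_*(y)\le\liminf\mathcal A_\ell(y_\ell)$.

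Let $\hat y$ minimize $\mathcal A_*$ with the same ends as $y$. By Marchal's theorem it has no interior collisions. Join its restriction to $[-1+\delta,1-\delta]$ to the points $y_\ell(\pm1)$ by means of \eqref{join}. This competitor gives $\limsup\mathcal A_\ell(y_\ell)\le\mathcal A_*(\hat y)+C\delta^b$. Letting $\delta\to0$, we see that $y$ minimizes $\mathcal A_*$. Since $y(0)=0$, this contradicts Marchal's theorem.
\end{proof}

\subsection{The planar anisotropic Kepler problem}

For analytic potentials in the plane, the threshold is now known at every central configuration.

\begin{corollary}
Let $d=2$ and let $U$ be analytic. Let $n\in\{2,3,\dots,\infty\}$ be the order of vanishing of $\U-\U(\xi)$ at $\xi$. The following are equivalent:
\begin{itemize}
\item[(a)] $\xi$ is reached from a cone for every $\mathcal C^2$ potential $W$ which satisfies \eqref{hp} and $\nabla^2W=O(|x|^{-\alpha-2}\eps(|x|))$ uniformly in $t$;
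\item[(b)] $n$ is even, or $n$ is odd and $(D_{n-1})$ holds, or $n=\infty$ and $(D_\infty)$ holds.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{split}, $V=\pm y_1^n+y_2^2$ in suitable coordinates. If $n$ is even, the index of $\nabla V$ is $\pm1$. Otherwise $\xi$ has type $n-1$. Apply Theorems \ref{th2} and \ref{th3}.
\end{proof}

\subsection{The $N$-body problem}

Let $x=(q_1,\dots,q_N)\in\R^{kN}$ with $k\ge2$. Let $|x|^2=\sum m_i\|q_i\|^2$ and $U=\sum_{i<j}m_im_j/\|q_i-q_j\|$, where $\|\cdot\|$ is the Euclidean norm. Theorem \ref{th1} applies to every central configuration. If $\xi$ is non-degenerate modulo rotations, it has type $\infty$ by the Morse--Bott lemma, so $(D_\infty)$ is the exact threshold. The stronger condition of Theorem \ref{th1} is nevertheless needed for some masses.

\begin{proposition}\label{four}
For suitable positive masses, the planar four-body problem has a central configuration of type $2$.
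\end{proposition}

Such folds have long been known numerically; see Sim\'o \cite{Si}. Here is a direct proof.

\begin{proof}
Let $\Phi(x)=\frac12|x|^2+U(x)$. If $\bar x$ is a critical point of $\Phi$, then $\xi=\bar x/|\bar x|$ is central, and $V(z)$ is a positive multiple of $\Phi(|\bar x|z)-\Phi(\bar x)$. So it suffices to find a point at which $\Phi$ has the form \eqref{type} with $m=2$, up to an additive constant.

Take $m_1=m_2=(1-a)/2$ and $m_3=a$, with $0<a<1$. As $\Phi$ does not depend on the polar angle of $q_2-q_1$, we take this vector horizontal. Let $p$ be the position of $q_4$ relative to the midpoint of $q_1q_2$. Let $w=(o,r_{12},r_{13},r_{23})$ consist of the centre of mass and the mutual distances of the first three bodies. Then
\[
\Phi=\frac{\|o\|^2}2+\sum_{i<j\le3}m_im_j\Bigl(\frac{r_{ij}^2}2+\frac1{r_{ij}}\Bigr)+m_4\Bigl(\frac{\|q_4\|^2}2+\sum_{i\le3}\frac{m_i}{\|q_4-q_i\|}\Bigr).
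\]
For $m_4=0$ there is a non-degenerate minimum in $w$ at $w_0=(0,1,1,1)$. The Morse lemma with parameters gives, locally and for small $m_4$,
\[
\Phi=\mathrm{const}+\|\tilde w\|^2+m_4\Psi(p;a,m_4).
\]
Here $\Psi$ is smooth, and $\Psi(p;a,0)$ is the last bracket above evaluated at $w_0$.

Let $m_4=0$. Then $\Psi$ is even in $p_1$. Put $h=\sqrt3/2$ and consider $p=(0,y)$ with $0<y<h$, on the altitude through $q_3$. With $r=(y^2+\frac14)^{1/2}$, the value of $\Psi$ there is
\[
\psi=\frac{(y-ah)^2}2+\frac{1-a}r+\frac a{h-y}.
\]
We have $\psi_y=aF_2-(1-a)F_1$, where $F_1=y(r^{-3}-1)>0$ and $F_2=(h-y)^{-2}-(h-y)>0$. The ratio $F_1/F_2$ tends to $0$ at both ends of $(0,h)$. Let $y$ be a point where it is maximal, and choose $a$ so that $a/(1-a)$ equals the maximum. Then $\psi_y=\psi_{yy}=0$ and $\psi_{ya}=F_1+F_2>0$. Moreover
\[
\psi_{yy}=1+(1-a)\frac{2y^2-\frac14}{r^5}+\frac{2a}{(h-y)^3},\qquad
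\psi_{yyy}=3(1-a)\frac{y(\frac34-2y^2)}{r^7}+\frac{6a}{(h-y)^4}.
\]
Thus $\psi_{yy}=0$ forces $2y^2<\frac14$, and so $\psi_{yyy}>0$. Finally, at this point
\[
\Psi_{p_1p_1}=\Delta\Psi=2+\sum_{i\le3}m_i\|q_4-q_i\|^{-3}>0 .
\]

A second use of the Morse lemma gives $\Psi=\tilde p_1^2+\psi(y;a,m_4)$ nearby, where $\psi(y;a,0)$ is the function above. The Jacobian of $(\psi_y,\psi_{yy})$ with respect to $(y,a)$ is $-\psi_{ya}\psi_{yyy}\ne0$. So for every small $m_4>0$ there are $y$ and $a$ with $\psi_y=\psi_{yy}=0<\psi_{yyy}$. There $\psi$ is a constant plus the cube of a local coordinate, as required.
\end{proof}

Theorem \ref{th4} and Lemma \ref{coll} give at once the following time-dependent version of the theorem of Maderna and Venturelli.

\begin{corollary}
Let $W$ and $\nabla W$ be continuous on $[0,\infty)\times\R^{kN}$ and satisfy \eqref{hp} there, with $(D_\infty)$. Suppose that $\inf\{U+W:\ t\ge0,\ |x|\le r\}>0$ for every $r$. Then, for every global minimum $\xi$ of $\U$ and every $x_0\in\R^{kN}$, there is a parabolic solution with direction $\xi$ which starts at $x_0$ and has no collisions for $t>0$.
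\end{corollary}

Some positivity is necessary. If $W$ does not depend on time, these solutions have zero energy, so none starts where $U+W<0$.

\subsection{The restricted $(N+H)$-body problem}

Let $H\ge1$ bodies $q_j\in\R^k$, $k\ge2$, with masses $m_j$, attract each other and be attracted by $N\ge1$ primaries with masses $\tilde m_i$ and prescribed positions $c_i(t)$. With $x=(q_1,\dots,q_H)$ and the mass scalar product, the potential is
\[
P(t,x)=\sum_{j=1}^H\sum_{i=1}^N\frac{\tilde m_im_j}{\|q_j-c_i(t)\|}+\sum_{l<j}\frac{m_lm_j}{\|q_l-q_j\|}.
\]
Let $U$ be obtained from $P$ by setting all $c_i=0$, and let $W=P-U$.

\begin{corollary}
Let the $c_i$ be continuous and bounded. Then every central configuration $\xi$ of $U$ is reached from a cone. If the $c_i$ are also locally Lipschitz and $\xi$ is a global minimum of $\U$, then every $x_0\in\R^{kH}$ is the initial position of a parabolic solution with direction $\xi$, without collisions for $t>0$.
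\end{corollary}

\begin{proof}
On a narrow truncated cone about $\xi$, all the $\|q_j\|$ are comparable with $|x|$. There $|W|+|x||\nabla W|=O(|x|^{-2})$, so Theorem \ref{th1} applies with $\eps(r)=1/(1+r)$.

For the second assertion, let $\|c_i\|\le\Xi$. We bound $P$ from below by replacing $\|q_j-c_i\|$ with $\|q_j\|+\Xi$. This gives the first condition in \eqref{glob}. It also shows that $\liminf|x_n|P(t_n,x_n)\ge U(y)\ge U(\xi)$ whenever $|x_n|\to\infty$ and $x_n/|x_n|\to y$, where $U=+\infty$ at collisions. This is the second condition. Theorem \ref{th4} and Lemma \ref{coll} conclude the proof.
\end{proof}

The first assertion removes the spectral condition from \cite[Corollary 6.2]{BDFT}. For $H=1$, with primaries following a bounded collision-free $N$-body motion, the second was proved in \cite{CY}.

\end{document}
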